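\documentclass{article}
\usepackage[a4paper, left=3cm, right=3cm, top=3cm]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\D}{\mathrm{D}}

\title{Indecomposability of random set attractors in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We ask what the random set attractor of a planar stochastic differential equation with non-degenerate additive noise can look like. Such an attractor is known to be connected. We prove that it is either almost surely a single point or almost surely an indecomposable continuum, that is, one which is not the union of two proper subcontinua. We assume only that the drift is locally Lipschitz and that the attractor exists. Thus, unless the noise synchronizes the system, the attractor is nowhere locally connected and has uncountably many path components. For a $C^2$ drift satisfying an integrability condition we also show that a positive top Lyapunov exponent leads to the second alternative, and that the set attractor then equals the support of the statistical equilibrium, which is the minimal point attractor. Both alternatives occur for the Hopf normal form. The dichotomy fails for degenerate noise and in every dimension larger than three.
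\end{abstract}

\section{Introduction}

The topology of random attractors has been of interest since they were introduced by Crauel and Flandoli \cite{CF94}. Connectedness of set attractors was proved by Crauel \cite{C01} under a condition on the state space which holds in $\R^d$. Scheutzow and Vorkastner \cite{SV18} proved it for pullback attractors of pullback continuous systems on arbitrary connected Polish spaces. These results say that random attractors share a property of deterministic ones. For the equation
\begin{align}\label{sde}
\dd X_t=b(X_t)\,\dd t+\sigma\,\dd W_t ,\qquad \sigma \text{ an invertible matrix},
\end{align}
one expects the noise to impose much stronger restrictions. On the line it collapses the attractor to a point \cite{CF98}. This effect is called synchronization, and Flandoli, Gess and Scheutzow \cite{FGS17} gave sufficient conditions for it in every dimension. Already in the plane it can fail. The Hopf normal form with additive noise \cite{DELR18} can have a positive Lyapunov exponent \cite{CE23,B24}, and simulations then show a repeatedly folded filament.

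We show that in the plane nothing lies between a point and a set which is folded infinitely often. \emph{If $b:\R^2\to\R^2$ is locally Lipschitz and \eqref{sde} has a weak or pullback set attractor, then the attractor is almost surely a point or almost surely an indecomposable continuum} (Theorem \ref{main}). In particular it is never an arc, a tree, a disc or a $\sin(1/x)$-curve. No hypothesis on Lyapunov exponents, on hyperbolicity or on the size of the noise is made. Criteria for the existence of the attractor can be found in \cite{DS11,CES26}.

Indecomposable attractors are classical in deterministic dynamics, where they arise from a specific mechanism such as distinct rotation numbers \cite{Ch34} or a homoclinic intersection \cite{Ba87}. See \cite{BS21} for H\'enon and Lozi attractors. The closest random results known to us are those of Kennedy and Yorke \cite{KY98}, who showed that the indecomposable sets attached to a topological horseshoe persist under small noise, and of Kiss and Solecki \cite{KS21}, who proved indecomposability of an inverse limit built from independent Brownian paths. In our setting no folding mechanism is given, and we have to derive one from the mere absence of synchronization.

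In Section \ref{sec:pullback} we use L\'evy's zero-one law to turn a property which the attractor has with positive probability into a statement about one deterministic sequence of maps and a dense set of perturbations of the attractor.

Section \ref{sec:crossing} is topological. We show that intersections of plane continua can be made stable by small perturbations, and that the flow is able to fold its attractor.

In Section \ref{sec:set} we combine these facts to prove the dichotomy, first for a class of white noise random dynamical systems and then for \eqref{sde}.

Section \ref{sec:point} concerns point attractors. In general these may be disconnected and smaller than the set attractor \cite{C01,SV18}. We prove that the minimal point attractor of \eqref{sde} is the whole set attractor if the top Lyapunov exponent is positive (Theorem \ref{chaos}). So the cloud obtained by evolving many samples of the stationary law with a common noise approximates the entire set attractor. For the Hopf normal form this identity is stated in the introduction of \cite{CE23} with a reference to \cite{DELR18}, but we know of no earlier proof for a positive exponent. We end with examples which show the limits of the dichotomy.

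\section{Notation and preliminaries}

We identify $\R^2$ with $\mathbb{C}$. We write $B(x,r)$ for open discs, $K^\delta:=\{x: d(x,K)<\delta\}$, $K-L:=\{x-y: x\in K,\,y\in L\}$ and $\tau_z(x):=x+z$. A disc is \emph{rational} if its centre and radius are. Let $\mathcal{C}$ be the space of non-empty compact subsets of $\R^2$ with the Hausdorff metric. Let $\mathcal{E}$ be the space of continuous injective maps $\R^2\to\R^2$ with the topology of locally uniform convergence. Composition is continuous on $\mathcal{E}$, and so is $(g,K)\mapsto g(K)$. Maps in $\mathcal{E}$ are open but need not be onto.

Let $\varphi$ be a \emph{white noise random dynamical system (RDS)} on $\R^2$ over a metric dynamical system $(\Omega,\F,\PP,\theta)$, as in \cite{FGS17}. Thus $\varphi$ is jointly measurable, the maps $\varphi_t(\omega):=\varphi_t(\omega,\cdot)$ are continuous, $\varphi_0(\omega)=\mathrm{id}$ and $\varphi_{s+t}(\omega)=\varphi_t(\theta_s\omega)\circ\varphi_s(\omega)$. Further, there are $\sigma$-algebras $\F_{s,t}\subset\F$ which increase with the interval $[s,t]$, are independent for non-overlapping intervals and satisfy $\theta_r^{-1}\F_{s,t}=\F_{s+r,t+r}$, and $\varphi_t$ is $\F_{0,t}$-measurable. We always assume that $\varphi_t\in\mathcal{E}$ almost surely for each $t$, and we put $\pi_t(\omega):=\varphi_t(\theta_{-t}\omega)$.

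\begin{definition}
A \emph{random compact set} is a random variable $C$ with values in $\mathcal{C}$. It is called
\begin{enumerate}
\item[(i)] \emph{invariant} if $\varphi_t(\omega,C(\omega))=C(\theta_t\omega)$ almost surely for each $t\ge0$,
\item[(ii)] \emph{adapted} if it has a version which is measurable for $\F_{-\infty,0}:=\sigma(\bigcup_n\F_{-n,0})$,
\item[(iii)] a \emph{weak attractor} if it is invariant and $\sup_{x\in K}d(\pi_t(x),C)\to0$ in probability as $t\to\infty$ for every $K\in\mathcal{C}$.
\end{enumerate}
\end{definition}

Pullback attractors, for which the convergence is almost sure, are weak attractors. Throughout, $\varphi$ is assumed to have a weak attractor $A$.

\begin{definition}
Let $\K\subset\mathcal{C}$ be the support of the law of $A$. Let $S_t\subset\mathcal{E}$ be the support of the law of $\varphi_t$, and let $\G$ be the closure in $\mathcal{E}$ of the union of the $S_t$ over rational $t\ge0$. We consider the following conditions.
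\begin{enumerate}
\item[(T)] $\G$ contains all translations.
\item[(R)] There is an $r_0>0$ such that, whenever $0<|x'-x|<r_0$, there are $g\in\G$ arbitrarily close to the identity for which $g(x')-g(x)$ is not parallel to $x'-x$.
\end{enumerate}
\end{definition}

By independence, $S_t\circ S_s\subset S_{s+t}$. Hence $\G$ is a semigroup containing the identity. We write $hg$ for $h\circ g$.

\begin{definition}
A \emph{continuum} is a non-empty compact connected set. It is \emph{non-degenerate} if it has more than one point, \emph{decomposable} if it is the union of two proper subcontinua, and \emph{indecomposable} if it is non-degenerate and not decomposable. We denote by $\T$ the class of plane continua with empty interior and connected complement.
\end{definition}

We use the following standard facts, see \cite{K68,N92}.
\begin{enumerate}
\item[(P1)] A bounded sequence of continua has a subsequence which converges in $\mathcal{C}$ to a continuum. Each point of a non-degenerate continuum lies in arbitrarily small non-degenerate subcontinua.
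\item[(P2)] If $K\in\T$, then all subcontinua of $K$ belong to $\T$, because $\R^2\setminus K$ is connected and dense. Also $g(K)\in\T$ for $g\in\mathcal{E}$, by invariance of domain and Borsuk's separation theorem.
\item[(P3)] By Janiszewski's theorem, the union of two plane continua with disconnected intersection separates the plane. So subcontinua of $K\in\T$ have connected intersections, and any $x,x'\in K$ lie in a smallest subcontinuum of $K$. We denote it by $[x,x']$. It need not be an arc.
\item[(P4)] If $\gamma$ is a path from $y$ to $y'$, then a closed curve disjoint from $\gamma$ has the same winding number around $y$ and $y'$. Hence $w\mapsto(w-y)/(w-y')$ has a continuous argument off $\gamma$.
\item[(P5)] If $f\in\mathcal{E}$ and $B$ is an open disc, then $f^{-1}(B)$ is connected or all its components are unbounded. Indeed, for a bounded component $V$ the set $f(V)=f(\overline V)\cap B$ is open and closed in $B$, so that $V=f^{-1}(B)$.
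\end{enumerate}

\section{Pulling back the attractor}\label{sec:pullback}

This section contains the probabilistic part of the proof. The first lemma is essentially known, see \cite{C01,FGS17,SV18}.

\begin{lemma}\label{basic}
The attractor $A$ is adapted, and it is almost surely a continuum with connected complement. Each invariant random compact set is almost surely contained in $A$. The probability that $A$ is a point is zero or one.
\end{lemma}

\begin{proof}
Let $C$ be invariant. For $k\in\mathbb{N}$ choose a closed disc $U$ with $\PP(A\cup C\subset U)\ge1-2^{-k}$, and then $t$ such that $U_k:=\pi_t(U)$ lies in $A^{1/k}$ with probability at least $1-2^{-k}$. By invariance and the Borel--Cantelli lemma, almost surely
\begin{align*}
A\cup C\subset U_k\subset A^{1/k}\qquad\text{for all large }k.
\end{align*}
Hence $C\subset A$ and $U_k\to A$. The $U_k$ are adapted closed topological discs, so $A$ is adapted and connected. Its complement is the union, over large $k$, of the connected sets $\R^2\setminus U_k$, and these have a common point.

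By injectivity, the event that $A$ is a point agrees almost surely with the event that $A\circ\theta_{-n}$ is a point. It is therefore independent of every $\F_{-n,0}$, and hence of itself.
\end{proof}

\begin{lemma}\label{levy}
Let $C$ be an adapted invariant random compact set, and let $E\subset\mathcal{C}\times\mathcal{C}$ be a Borel set with $\PP((A,C)\in E)>0$. Then there are deterministic maps $F_n\in\mathcal{E}$ such that almost surely
\begin{enumerate}
\item[(i)] $(F_n(A),F_n(C))\in E$ for all large $n$,
\item[(ii)] the set of $g\in\G$ with $(F_ng(A),F_ng(C))\in E$ for all large $n$ is dense in $\G$.
\end{enumerate}
The sequence $(F_n)$ can be taken to be a subsequence of $(\pi_n(\omega_0))$, with $\omega_0$ outside any given nullset.
\end{lemma}

\begin{proof}
Let $\nu$ be the law of $(A,C)$. This pair is the image of $(A,C)\circ\theta_{-n}$, which is independent of $\F_{-n,0}$, under the $\F_{-n,0}$-measurable map $\pi_n$. By L\'evy's zero-one law, almost surely
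\begin{align*}
\nu\{(K,L):(\pi_n(K),\pi_n(L))\in E\}=\PP\big((A,C)\in E\mid\F_{-n,0}\big)\longrightarrow 1_E(A,C).
\end{align*}
Fix $\omega_0$ for which the left-hand side tends to one. Choose a subsequence $(F_n)$ of $(\pi_n(\omega_0))$ along which its distance from one is summable. By the Borel--Cantelli lemma,
\begin{align*}
\hat E:=\{(K,L):(F_n(K),F_n(L))\in E\text{ for all large }n\}
\end{align*}
satisfies $\nu(\hat E)=1$. This is (i).

For rational $t\geq 0$, the map $\varphi_t$ is independent of $(A,C)$, and $(\varphi_t(A),\varphi_t(C))$ has law $\nu$. By Fubini's theorem, for $\nu$-almost every $(K,L)$ the set $\{g:(g(K),g(L))\in\hat E\}$ has full measure for the law of $\varphi_t$. Its intersection with $S_t$ is therefore dense in $S_t$, which gives (ii).
\end{proof}

For properties of $A$ alone we apply this lemma with $C=A$.

\begin{lemma}\label{support}
\begin{enumerate}
\item[(i)] The members of $\K$ are continua, and $g(K)\in\K$ for $g\in\G$ and $K\in\K$.
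\item[(ii)] For $K_0\in\K$ and $R,\delta>0$ there is an $f\in\G$ with $f(B(0,R))\subset K_0^\delta$.
\item[(iii)] Under (T), $A$ almost surely has zero area. In particular, $A\in\K\cap\T$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Limits of continua are continua. If $g\in S_t$ and $K\in\K$, then the independent pair $(\varphi_t,A)$ lies in each neighbourhood of $(g,K)$ with positive probability. Since $\varphi_t(A)$ has the law of $A$, we get $g(K)\in\K$. This extends to $g\in\G$ by continuity.

(ii) The event $A\subset K_0^{\delta/2}$ has positive probability, and $\PP(\pi_n(B(0,R))\subset A^{\delta/2})\to1$.

(iii) Suppose that $\PP(x\in A)>0$ for some $x$. By Lemma \ref{levy}, almost surely the deterministic points $F_n^{-1}(x)$ lie in $A$ for all large $n$. Hence two independent copies of $A$ intersect almost surely. This is impossible, since $\K$ contains two disjoint sets $K$ and $K+z$. The claim follows from Fubini's theorem.
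\end{proof}

\begin{lemma}\label{limit}
Assume (T). Let $B$ be an open disc and let $F_n\in\mathcal{E}$ be such that almost surely $A$ meets $\Gamma_n:=F_n^{-1}(B)$ for all large $n$. After passing to a subsequence, there is a closed set $J\subset\R^2$ with the following properties.
\begin{enumerate}
\item[(i)] $J$ meets every member of $\K$.
\item[(ii)] If $x\in J$ and $\eta>0$, then for all large $n$ the set $\Gamma_n$ contains a path from $B(x,\eta)$ to the complement of $B(x,1)$.
\item[(iii)] Each $x\in J$ lies in arbitrarily small non-degenerate continua $Q\subset J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\Gamma_n$ eventually meet a fixed compact set. Along a subsequence, the functions $d(\cdot,\Gamma_n)$ therefore converge locally uniformly. Let $J$ be the zero set of the limit. It contains all cluster points of sequences $x_n\in\Gamma_n$. So $J$ meets $A$ almost surely, and (i) follows because meeting $J$ is a closed condition in $\mathcal{C}$.

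By (i) and (T), $J$ is unbounded. Hence $\Gamma_n$ eventually meets both $B(x,\eta)$ and the complement of $B(x,1)$, and (P5) gives (ii).

For (iii), let $0<r<1$. Take paths as in (ii) whose starting points tend to $x$, stop them when they first hit $\partial B(x,r)$, and apply (P1).
\end{proof}

We call such a set $J$ a \emph{limit set} of $(\Gamma_n)$. Its properties persist along further subsequences.

\section{Crossing and folding}\label{sec:crossing}

In this section we assume (T) and (R). Lemma \ref{levy} only provides a dense set of maps, so we need intersections which survive small perturbations.

\begin{definition}
Let $K$ be a continuum and $x,x'\in K$. A \emph{$\delta$-link} for $(K,x,x')$ is a continuum in $K^\delta$ which meets $B(x,\delta)$ and $B(x',\delta)$. A set \emph{blocks} $(K,x,x')$ if, for some $\delta>0$, it meets every $\delta$-link.
\end{definition}

The next lemma is a stable form of the fact that the sum of two plane continua with non-parallel chords has interior points, compare \cite{BJJ19}.

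\begin{lemma}\label{cross}
Let $K\in\T$ and $x,x'\in K$. Let $Q$ be a continuum with empty interior and $y,y'\in Q$. Suppose that $v:=x'-x$ and $w:=y'-y$ are linearly independent. Then there are $z\in Q-[x,x']$ and $\delta>0$ such that every $\delta$-link for $(K+z,x+z,x'+z)$ meets $f(Q)$ for every continuous $f:Q\to\R^2$ with $|f-\mathrm{id}|\le\delta$.
\end{lemma}

\begin{proof}
For a path $c:[0,1]\to\R^2$ avoiding a point $p$, let $\Delta(c,p)$ be the increment of a continuous argument of $c-p$. For paths $c,e$, neither of which contains an endpoint of the other, put
\begin{align}\label{index}
i(c,e):=\frac1{2\pi}\Big(\Delta(c,e(0))+\Delta(e,c(1))-\Delta(c,e(1))-\Delta(e,c(0))\Big).
\end{align}
This is the winding number of $(u,s)\mapsto e(s)-c(u)$ along the boundary of $[0,1]^2$. It is an integer, and it vanishes if the paths are disjoint.

\emph{Step 1: Choice of $z$.}
Let $Z:=\mathbb{Z}v+\mathbb{Z}w$. The set $N:=\big((Q-x)\cup(y-K)\big)+Z$ is closed and meagre. Fix $z_0\notin N$. Choose paths $c_k$ in $[x,x']^{1/k}$ from $x$ to $x'$ and $e_k$ in $Q^{1/k}$ from $y$ to $y'$. Extend them to $\R$ by $c_k(u+1)=c_k(u)+v$ and $e_k(s+1)=e_k(s)+w$. For large $k$, the map
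\begin{align*}
(u,s)\mapsto e_k(s)-c_k(u)-z_0
\end{align*}
does not vanish when $u$ or $s$ is an integer. It stays at bounded distance from the linear isomorphism $(u,s)\mapsto sw-uv$. So its winding number along the boundary of $[-m,m]^2$ is $\pm1$ for large $m\in\mathbb{N}$, and its winding number along the boundary of some unit square of the integer grid is non-zero. For the original paths on $[0,1]$ this means that $i(c_k+z_k,e_k)\ne0$ for some $z_k\in z_0+Z$. In particular, $z_k\in(Q-[x,x'])^{2/k}$. Since $Z$ is discrete, we may pass to a subsequence along which $z_k$ equals a fixed $z\in Q-[x,x']$.

\emph{Step 2: Stability.}
Translating $K$, we may assume that $z=0$. Since $z\notin N$, we have $x,x'\notin Q$ and $y,y'\notin K$. Each of $y,y'$ can be joined to infinity outside $K$, so $p\mapsto p-y$ and $p\mapsto p-y'$ have continuous arguments on a neighbourhood of $K$. For paths $c$ in this neighbourhood, $\Delta(c,y)$ and $\Delta(c,y')$ are thus continuous functions of the endpoints of $c$.

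Let $c$ be a path in $K^{2\delta}$ from $B(x,\delta)$ to $B(x',\delta)$, and let $e$ be a path with $|e-e_k|\le\delta$. As $\delta\to0$, the quotients
\begin{align*}
\frac{c-e(0)}{c-y},\qquad\frac{c-e(1)}{c-y'},\qquad\frac{e-c(0)}{e_k-x},\qquad\frac{e-c(1)}{e_k-x'}
\end{align*}
tend to $1$, uniformly in $c$, $e$ and large $k$. We can therefore fix $\delta>0$ such that, for all large $k$, each of the four terms $\Delta$ in \eqref{index} differs by less than $\pi/2$ from the corresponding term for $(c_k,e_k)$. Then $i(c,e)=i(c_k,e_k)\ne0$, so $c$ meets $e$.

Now let $C$ be a $\delta$-link, and extend $f$ continuously to $\R^2$ with $|f-\mathrm{id}|\le\delta$. Taking $c$ in $C^{1/k}$ and $e=f\circ e_k$, we see that $C^{1/k}$ meets $f(Q^{1/k})$. Letting $k\to\infty$ proves the claim.
\end{proof}

\begin{lemma}\label{cage}
Let $J$ be a limit set of $(\Gamma_n)$ and let $I\in\T$ be non-degenerate. Let $O\subset\G$ be an open set which contains a map $g$ with $g(I)\cap J\neq\emptyset$. Then there are a non-empty open set $O'\subset O$ and a subsequence along which $g'(I)\cap\Gamma_n\ne\emptyset$ for all $g'\in O'$.
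\end{lemma}

\begin{proof}
We surround a point $x\in g(I)\cap J$ by a closed chain of small perturbed pieces of $g(I)$.

Choose $\eta\in(0,1/2)$ such that $\tau_whg\in O$ for all $|w|\le2\eta$ and all $h$ in a neighbourhood $V$ of the identity in $\G$. Choose a subcontinuum $P\subset g(I)\cap B(x,\eta/100)$ which contains $x$ and a point $x'$ with $0<|x'-x|<r_0$. By (R) there is an $h\in V$ such that $Q:=h(P)\subset B(x,\eta/100)$ and $h(x')-h(x)$ is not parallel to $x'-x$. Lemma \ref{cross}, applied to $P$ and $Q$, gives $z$ with $|z|<\eta/50$ and some $\delta$, which we may take smaller than $\eta/100$.

Let $w_0,w_1,\dots,w_m=w_0$ run once around the circle $|w|=\eta$ in steps shorter than $\delta/2$. Put
\begin{align*}
g_{2j}:=\tau_{w_j}hg,\qquad g_{2j+1}:=\tau_{w_j+z}\,g,\qquad 0\le j<m .
\end{align*}
Let $O_i$ be the non-empty open set of maps in $O$ which differ from $g_i$ by less than $\delta/2$ on $I$. Take arbitrary $g_i'\in O_i$ and let $P_i:=g_i'(g^{-1}(P))$, with indices modulo $2m$.

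Then $P_{2j}-w_j$ is the image of $Q$ under a map within $\delta$ of the identity. Both $P_{2j+1}-w_j$ and $P_{2j+1}-w_{j+1}$ are $\delta$-links for $(P+z,x+z,x'+z)$. Hence $P_i$ meets $P_{i+1}$ for all $i$. Moreover, $P_{2j}\cup P_{2j+1}\subset B(x+w_j,\eta/10)$. So each neighbourhood of $\bigcup_iP_i$ contains a closed curve with winding number one around the points of $B(x,\eta/2)$ and zero around the points outside $B(x,1)$. By (P4), the compact set $\bigcup_iP_i$ meets every path between these two regions.

By Lemma \ref{limit}(ii), for all large $n$ the set $\Gamma_n$ therefore meets $\bigcup_i g_i'(I)$ for every choice of the $g_i'$. Consequently, for each such $n$ there is an $i$ such that $\Gamma_n$ meets $g'(I)$ for all $g'\in O_i$. One index $i$ works for infinitely many $n$, and we take $O':=O_i$.
\end{proof}

\begin{lemma}\label{block}
Let $J$ be a limit set, let $K\in\T$ and let $x,x'\in K$ be distinct.
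\begin{enumerate}
\item[(i)] If $J$ blocks $(K,x,x')$, then $J$ meets $[x,x']$, and $J$ blocks $(h(K),h(x),h(x'))$ for all $h\in\G$ close enough to the identity.
\item[(ii)] If $J$ blocks $(K,u,u')$ for some $u,u'\in[x,x']$, then $J$ blocks $(K,x,x')$.
\item[(iii)] If $J$ meets $[x,x']$, then there are $h\in\G$ arbitrarily close to the identity such that $J$ blocks $(h(K),h(x),h(x'))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $[x,x']$ is a $\delta$-link for every $\delta$. If $|h-\mathrm{id}|<\delta/2$ on $K$, then each $\delta/2$-link for the image triple is a $\delta$-link for $(K,x,x')$.

(ii) Otherwise there are $1/k$-links $C_k$ for $(K,x,x')$ which miss $J$. A subsequence converges to a subcontinuum of $K$ which contains $x$ and $x'$, and hence $u$ and $u'$. For each $\delta>0$ the terms of this subsequence are eventually $\delta$-links for $(K,u,u')$, which is a contradiction.

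(iii) Let $u\in J\cap[x,x']$. By (P1) there is a $u'\in[x,x']\setminus\{u\}$ for which $[u,u']$ is as small as we like. By Lemma \ref{limit}(iii) there is a non-degenerate continuum $Q\subset J$ in an arbitrarily small disc around $u$. If $Q$ has interior points, replace it by a segment contained in it. Fix distinct $y,y'\in Q$. Using either the identity or (R), choose $g\in\G$ close to the identity such that $g(u')-g(u)$ is not parallel to $y'-y$. Apply Lemma \ref{cross} to $(g(K),g(u),g(u'))$ and $Q$. The resulting $z\in Q-g([u,u'])$ is small, and for $h:=\tau_zg$ the set $J$ blocks $(h(K),h(u),h(u'))$. Now use (ii).
\end{proof}

\begin{lemma}\label{pair}
Let $J$ and $J'$ be limit sets and let $K_0\in\K\cap\T$ be non-degenerate. Then there are $h\in\G$ and distinct $x,x'\in K_0$ such that both $J$ and $J'$ block $(h(K_0),h(x),h(x'))$.
\end{lemma}

\begin{proof}
Start with $L:=K_0$. By a \emph{move} we mean replacing $L$ and all points marked on it by their images under a map from Lemma \ref{block}(iii). By Lemma \ref{block}(i), we can choose each move so that the blocking relations obtained earlier are preserved. The set $L$ stays in $\K\cap\T$, so it always meets $J$ and $J'$.

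Pick $x_1\in L\cap J$ and $x_2\in L\setminus\{x_1\}$. After a move, $J$ blocks $(L,x_1,x_2)$. Pick $x_3\in L\cap J'$. If $x_3\in[x_1,x_2]$, one more move finishes the proof.

Otherwise, note that $[x_1,x_2]$ is connected and is covered by $[x_1,x_3]$ and $[x_2,x_3]$. It therefore contains a point $x_4$ common to both, and $x_4\ne x_3$. After a move, $J'$ blocks $(L,x_3,x_4)$. By Lemma \ref{block}(ii), it blocks $(L,x_1,x_3)$ and $(L,x_2,x_3)$. The set $J$ still meets $[x_1,x_2]$, so it meets $[x_i,x_3]$ for some $i\in\{1,2\}$. After a last move, both sets block $(L,x_i,x_3)$.
\end{proof}

The next lemma produces the fold. It rests on the fact that a single map sends a whole disc of translates of $K$ close to $K_0$.

\begin{lemma}\label{fold}
Let $K\in\K\cap\T$, and let $K_0$ be a member of $\K$ which is minimal under inclusion. Let $x,x'\in K_0$ and $0<\varepsilon<|x'-x|/2$. Then there are $g\in\G$, $p_1,p_2\in K$ and $q\in[p_1,p_2]$ with
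\begin{align*}
g(K)\subset K_0^\varepsilon,\qquad g(p_1),\,g(p_2)\in B(x,\varepsilon),\qquad g(q)\in B(x',\varepsilon).
\end{align*}
\end{lemma}

\begin{proof}
\emph{Step 1: Two sets which meet many translates of $K$.}
There is a $\delta\in(0,\varepsilon)$ such that each member of $\K$ contained in $K_0^\delta$ meets both $B(x,\varepsilon)$ and $B(x',\varepsilon)$. Otherwise (P1) would give a member of $\K$ properly contained in $K_0$.

Let $K\subset B(0,r)$. By Lemma \ref{support}(ii) there is an $f\in\G$ with $f(B(0,7r))\subset K_0^\delta$. Since $f(K+z)\in\K$, the disjoint open sets
\begin{align*}
G:=f^{-1}(B(x,\varepsilon)),\qquad G':=f^{-1}(B(x',\varepsilon))
\end{align*}
both meet $K+z$ for every $|z|\le6r$. By (P5), $G'$ contains a path $\gamma$ from a point $y$ with $|y|<r$ to a point $y'$ with $|y'|>5r$.

\emph{Step 2: A winding number.}
By (P4), $\psi(w):=(w-y)/(w-y')$ has a continuous argument $\alpha$ off $\gamma$. For $|z|=3r$ the disc $B(z,r)$ contains neither $y$ nor $y'$. For such $z$ and for $p\in K$ with $p+z\notin\gamma$, let $\beta(z,p)$ be the sum of $\alpha(p+z)$ and the increment of the argument of $\psi$ along the straight segment from $p+z$ to $z$. Then $\beta$ is continuous, and $\beta(z,p)$ is an argument of $\psi(z)$.

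For each $z$ on this circle there is a $p\in K$ with $p+z\in G$, and the same $p$ works for nearby $z$. If $\beta(z,p)$ were always independent of the choice of such a $p$, it would define a continuous argument of $\psi$ on the circle. But $\psi$ has winding number one there. So there are $z$ and $p_1,p_2\in K$ with $p_1+z,\,p_2+z\in G$ and $\beta(z,p_1)\ne\beta(z,p_2)$.

The continuous function $\beta(z,\cdot)$ takes values in a coset of $2\pi\mathbb{Z}$. It can therefore not be defined on all of the connected set $[p_1,p_2]$. Hence $q+z\in\gamma\subset G'$ for some $q\in[p_1,p_2]$, and $g:=f\tau_z$ has the required properties.
\end{proof}

\section{Set attractor}\label{sec:set}

We first prove the dichotomy under (T) and (R). Afterwards we show that additive noise implies these conditions, except in a case where the attractor is a point.

\begin{theorem}\label{abstract}
Let $\varphi$ be a white noise RDS of injective maps of the plane which satisfies (T) and (R) and has a weak attractor $A$. Then $A$ is almost surely a point or almost surely an indecomposable continuum.
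\end{theorem}

\begin{proof}
By Lemma \ref{basic} it suffices to show that $A$ is almost surely not decomposable. Assume the contrary.

\emph{Step 1: Reduction to a deterministic situation.}
For open discs $B,B'$, let $E(B,B')\subset\mathcal{C}$ consist of the sets which meet $B$ and $B'$ and are the union of a continuum missing $B$ and a continuum missing $B'$. By (P1), this is the intersection of an open and a closed subset of $\mathcal{C}$. Each decomposable continuum belongs to $E(B,B')$ for some rational discs. So we can fix $B,B'$ such that $E:=E(B,B')$ satisfies $\PP(A\in E)>0$.

Take $F_n$ from Lemma \ref{levy} and put $\Gamma_n:=F_n^{-1}(B)$ and $\Gamma_n':=F_n^{-1}(B')$. By Lemma \ref{limit} we may assume that these sequences have limit sets $J$ and $J'$. By Lemmas \ref{levy}(ii) and \ref{support}(iii) we can fix $K\in\K\cap\T$ such that
\begin{align*}
\G_0:=\{g\in\G: F_ng(K)\in E\text{ for all large }n\}
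\end{align*}
is dense in $\G$. In particular, $K$ is non-degenerate.

\emph{Step 2: A folded position.}
We show that there are $p_1,p_2\in K$, a point $q\in[p_1,p_2]\setminus\{p_1,p_2\}$ and a non-empty open set $O\subset\G$ such that $I_1:=[p_1,q]$ and $I_2:=[p_2,q]$ satisfy
\begin{align}\label{four}
g(I_i)\cap J\ne\emptyset\quad\text{and}\quad g(I_i)\cap J'\ne\emptyset\qquad\text{for all }g\in O,\ i=1,2.
\end{align}
The intersection of a chain of compact sets is a limit of members of the chain, and $\K$ is closed. By Zorn's lemma, $K$ contains a minimal member $K_0$ of $\K$, and $K_0\in\T$ by (P2).

If $K_0$ is a point, then $\K$ contains all singletons by (T). Hence $J=J'=\R^2$, and we can take $O=\G$, any $p_1\ne p_2$ and any $q\in[p_1,p_2]\setminus\{p_1,p_2\}$.

Otherwise take $h,x,x'$ from Lemma \ref{pair}. Let $\delta>0$ be such that every $\delta$-link for $(h(K_0),h(x),h(x'))$ meets $J$ and $J'$. Take $g,p_1,p_2,q$ from Lemma \ref{fold}. If $\varepsilon$ is small enough, then $hg(I_1)$ and $hg(I_2)$ are such $\delta$-links, by continuity of $h$. This remains true for all maps in a neighbourhood $O$ of $hg$, which proves \eqref{four}.

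\emph{Step 3: The contradiction.}
Apply Lemma \ref{cage} four times in succession, once for each relation in \eqref{four}. We obtain a non-empty open set $O'\subset O$ and a subsequence along which, for all $g\in O'$, each of $g(I_1)$ and $g(I_2)$ meets both $\Gamma_n$ and $\Gamma_n'$.

Pick $g\in O'\cap\G_0$ and an $n$ in this subsequence with $F_ng(K)\in E$. Since $F_ng$ maps $K$ homeomorphically onto its image, $K=L\cup L'$ with continua $L,L'$ such that
\begin{align*}
g(L)\cap\Gamma_n=\emptyset,\qquad g(L')\cap\Gamma_n'=\emptyset .
\end{align*}
Two of the three points $p_1,p_2,q$ lie in the same one of $L,L'$. That continuum contains $I_1$, $I_2$ or $[p_1,p_2]$, and $[p_1,p_2]\supset I_1$. Its image under $g$ thus meets both $\Gamma_n$ and $\Gamma_n'$, which is a contradiction.
\end{proof}

From now on we consider \eqref{sde} on $\R^2$ with a locally Lipschitz drift $b$. We assume that it generates an RDS on the two-sided Wiener space, so that almost surely
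\begin{align*}
\varphi_t(\omega,x)=x+\int_0^tb(\varphi_s(\omega,x))\,\dd s+\sigma\omega(t)\qquad\text{for all }t\ge0,\ x\in\R^2.
\end{align*}
This is a white noise RDS. The process $\varphi_t(\omega,x)-\sigma\omega(t)$ solves an ordinary differential equation with a locally Lipschitz right-hand side. Hence $\varphi_t(\omega)$ is injective, and solutions depend continuously on $(\omega,x)$ as long as they exist.

\begin{lemma}\label{control}
The RDS generated by \eqref{sde} satisfies (T). If it has a weak attractor $A$ and does not satisfy (R), then $A$ is almost surely a point.
\end{lemma}

\begin{proof}
After a linear change of coordinates, $\sigma$ is the identity.

\emph{Step 1: Translations.}
Let $z\in\R^2$ and $\varepsilon\in(0,1)$. With positive probability, $|\omega(s)-sz/t|<\varepsilon$ on $[0,t]$. On this event, $|\varphi_t(\omega,x)-x-z|\le\varepsilon+O(t)$ as $t\to0$, uniformly for $x$ in a given compact set. This proves (T).

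\emph{Step 2: The drift when (R) fails.}
Let $v\ne0$, and suppose that $b(u+v)-b(u)$ is not parallel to $v$ for some $u$. For $\omega=0$, the solutions starting in $u+v$ and $u$ differ at time $t$ by
\begin{align*}
v+t\big(b(u+v)-b(u)\big)+o(t).
\end{align*}
For small $t>0$ this vector is not parallel to $v$, and the same is true for all $\omega$ which are small enough on $[0,t]$. So there are $g\in\G$ arbitrarily close to the identity with $g(u+v)-g(u)$ not parallel to $v$. Conjugating by translations, we obtain the conclusion of (R) for all pairs with $x'-x=v$.

If (R) fails, there are therefore non-zero $v_k\to0$ with $\det(b(u+v_k)-b(u),v_k)=0$ for all $u$. After a rotation and along a subsequence, $v_k/|v_k|\to(1,0)$. By telescoping, $\det(b(u+mv_k)-b(u),v_k/|v_k|)=0$ for all $m\in\mathbb{Z}$. Given $s\in\R$, choose $m=m_k$ with $m_k|v_k|\to s$. In the limit, $b_2(u+(s,0))=b_2(u)$. Hence the second coordinate of \eqref{sde} solves an autonomous scalar equation driven by the second component of $\omega$. It follows that $\varphi_t(\omega)$ maps horizontal lines into horizontal lines, and distinct ones into distinct ones.

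\emph{Step 3: The attractor when (R) fails.}
Suppose that $A$ meets a given horizontal line with positive probability. By Lemma \ref{levy} there are deterministic horizontal lines $H_n$ such that almost surely $A$ meets $H_n$ for all large $n$. Then two independent copies of $A$ almost surely meet a common horizontal line, which contradicts the translation invariance of $\K$. So the continuum $A$ almost surely avoids all horizontal lines of rational height, and hence lies in a horizontal line.

Suppose next that $A$ meets a given vertical line with positive probability. Its preimages $V_n$ under the maps of Lemma \ref{levy} meet each horizontal line at most once, and almost surely $A$ meets $V_n$ for all large $n$. Let $\tilde\omega$ be obtained from $\omega$ by resampling the first component on $[0,\infty)$ independently. The sets $\varphi_t(\omega,A(\omega))$ and $\varphi_t(\tilde\omega,A(\omega))$ both have the law of $A$ and lie in the same horizontal line. Both meet $V_n$ for large $n$, so they intersect almost surely.

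On the other hand, choose $r$ with $\PP(A\subset B(0,r))>0$ and let $t$ be small. With positive probability, $A(\omega)\subset B(0,r)$, while on $[0,t]$ the path $\omega$ is close to $0$ and $\tilde\omega$ is close to $s\mapsto(4rs/t,0)$. By Step 1 the two sets are then disjoint. This contradiction shows that $A$ almost surely avoids all rational vertical lines as well, so it is a point.
\end{proof}

\begin{theorem}\label{main}
Let $b:\R^2\to\R^2$ be locally Lipschitz and let $\sigma$ be invertible. If \eqref{sde} generates an RDS with a weak attractor $A$, then $A$ is almost surely a point or almost surely an indecomposable continuum.
\end{theorem}

\begin{proof}
Combine Lemma \ref{control} and Theorem \ref{abstract}.
\end{proof}

\begin{remark}
In an indecomposable continuum every proper subcontinuum is nowhere dense, and there are uncountably many pairwise disjoint composants \cite[Chapter XI]{N92}. Such a continuum is therefore nowhere locally connected and has uncountably many path components. Thus \eqref{sde} synchronizes as soon as its attractor is, with positive probability, path-connected or locally connected at one point.
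\end{remark}

\section{Point attractor}\label{sec:point}

We keep the assumptions of Theorem \ref{main} and ask which smaller invariant sets the attractor can contain.

\begin{theorem}\label{minimal}
Let $C$ be an adapted invariant random compact set. Then $C$ is almost surely totally disconnected, or $C=A$ almost surely.
\end{theorem}

\begin{proof}
We have $C\subset A$ by Lemma \ref{basic}. Suppose that $\PP(C\ne A)>0$. Then $A$ is not a point, so (T) and (R) hold. There is a rational disc $B$ such that, with positive probability, $A$ meets $B$ and $C$ does not. Apply Lemma \ref{levy} to this event, and let $J$ be a limit set of a subsequence of $\Gamma_n:=F_n^{-1}(B)$.

For almost every $\omega$ we have $A(\omega)\in\T$, and the maps $g$ with $g(C(\omega))\cap\Gamma_n=\emptyset$ for all large $n$ are dense in $\G$. If $C(\omega)$ contained a non-degenerate continuum $I$, then some translate of $I$ would meet $J$. Lemma \ref{cage} would give a non-empty open set of maps $g$ for which $g(I)$ meets infinitely many $\Gamma_n$. This is a contradiction.
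\end{proof}

Since $A$ attracts points, the one-point motion is tight. By ellipticity it has a unique stationary law $\rho$, which has a continuous positive density $p$. The weak limit $\mu_\omega:=\lim_n\pi_n(\omega)\rho$ exists almost surely and is called the \emph{statistical equilibrium}. It is $\F_{-\infty,0}$-measurable, satisfies $\varphi_t(\omega)\mu_\omega=\mu_{\theta_t\omega}$ and is concentrated on $A(\omega)$. So $M(\omega):=\operatorname{supp}\mu_\omega$ is an adapted invariant random compact set. It is the minimal weak point attractor, that is, the smallest invariant random compact set which attracts each point in probability. See \cite[Sections 1.2 and 2.2]{FGS17} for these facts.

In the rest of the proofs we work on $\Omega\times\R^2$ with the measure $\mu_\omega(\dd x)\PP(\dd\omega)$, which we again denote by $\PP$. The map $\Theta(\omega,x):=(\theta_1\omega,\varphi_1(\omega,x))$ preserves it, is ergodic, and is invertible almost everywhere. Let $(X_t)_{t\in\R}$ be the stationary solution with $X_0(\omega,x)=x$. Each $X_t$ has law $\rho$ and is independent of the noise after time $t$. We assume that $b\in C^2$ and
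\begin{align}\label{int}
\int\ell\,\dd\rho<\infty,\qquad\text{where }\ \ell(x):=\sup_{|y-x|\le1}\big(\|\D b(y)\|+\|\D^2b(y)\|\big).
\end{align}
Then Oseledets' theorem applies to $\D\varphi_n:=\D_x\varphi_n(\omega,X_0)$. Let $\lambda_1\ge\lambda_2$ be the Lyapunov exponents, and suppose that $\lambda_1>0$.

We want to show that $M$ contains a non-degenerate continuum. On compact manifolds this would follow from the SRB property proved by Ledrappier and Young \cite{LY88}, see also \cite{LZ26}. We give a direct argument, based on a distortion estimate of the kind used in Pesin theory.

\begin{lemma}\label{distortion}
Assume \eqref{int} and $\lambda_1>0$. There are positive random variables $u_n$ with $u_n\to\infty$ almost surely and finite, identically distributed random variables $R_n$ such that the following holds almost surely. For each $a\ge1$ there is an $s>0$ such that, whenever $R_n\le a$, the map
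\begin{align*}
H_n(w):=\pi_n(X_{-n}+w/u_n),\qquad |w|\le s,
\end{align*}
is $2a$-Lipschitz and its image has diameter at least $s/2$.
\end{lemma}

\begin{proof}
\emph{Step 1: Linear estimates.}
By a change of variables,
\begin{align*}
\mathbb{E}\,\frac{p(X_n)\det\D\varphi_n}{p(X_0)}=\mathbb{E}\int p(\varphi_n(\omega,x))\det\D_x\varphi_n(\omega,x)\,\dd x\le1 .
\end{align*}
Hence $\det\D\varphi_n$ is bounded in probability, which gives the familiar inequality $\lambda_1+\lambda_2\le0$. In particular, $\lambda_2<\lambda_1$. Let $e$ be a unit vector in the Oseledets space of $\lambda_1$. Then
\begin{align*}
R:=\sup_{j\ge0}\frac{\|\D\varphi_j\|}{|\D\varphi_j\,e|}<\infty\qquad\text{and}\qquad|\log R\circ\Theta-\log R|\le2\int_0^1\ell(X_t)\,\dd t .
\end{align*}
Put $R_n:=R\circ\Theta^{-n}$. By the ergodic theorem $n^{-1}\log R_n$ converges almost surely, and the limit is zero because the $R_n$ are identically distributed.

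For $0\le k\le n$ let $\Phi_{k,n}$ be the derivative at $X_{-n}$ of the flow from time $-n$ to time $-k$. Put $e_n:=e\circ\Theta^{-n}$ and $u_n:=|\Phi_{0,n}e_n|$. Then
\begin{align}\label{linear}
u_n=\exp(\lambda_1n+o(n)),\qquad R_n=\exp(o(n)),\qquad\|\Phi_{k,n}\|\le R_n\,u_n/u_k .
\end{align}

\emph{Step 2: Non-linear estimates.}
Let $G_j$ be the flow from time $-j$ to time $-j+1$, and let $\kappa_j:=\exp\big(3\int_{-j}^{-j+1}\ell(X_t)\,\dd t\big)$. By \eqref{int}, $\kappa_j=\exp(o(j))$. By Gronwall's inequality,
\begin{align}\label{onestep}
\|\D G_j(y)-\D G_j(X_{-j})\|\le\kappa_j|y-X_{-j}|\qquad\text{if }|y-X_{-j}|\le1/\kappa_j .
\end{align}
In view of \eqref{linear} we can choose $s>0$ such that
\begin{align*}
2as\sup_{j\ge1}\frac{\kappa_j}{u_j}\le1\qquad\text{and}\qquad4a^2s\sum_{j\ge1}\frac{R_{j-1}\,\kappa_j\,u_{j-1}}{u_j^2}\le\frac12 .
\end{align*}
Let $R_n\le a$. For $|y-X_{-n}|\le s/u_n$, let $y_k$ and $\Psi_k$ be the value and the derivative at $y$ of the flow from time $-n$ to time $-k$. We claim that, for all such $y$,
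\begin{align}\label{claim}
\|\Psi_k-\Phi_{k,n}\|\le\frac{u_n}{2u_k},\qquad0\le k\le n .
\end{align}
This is clear for $k=n$. Suppose that it holds for all indices $j>k$. Then $\|\Psi_j\|\le2au_n/u_j$ on the whole disc, so that $|y_j-X_{-j}|\le2as/u_j\le1/\kappa_j$. We have the telescoping sum
\begin{align*}
\Psi_k-\Phi_{k,n}=\sum_{j=k+1}^n\Phi_{k,j-1}\big(\D G_j(y_j)-\D G_j(X_{-j})\big)\Psi_j .
\end{align*}
By \eqref{linear} and \eqref{onestep}, its norm is at most
\begin{align*}
\sum_{j=k+1}^n\frac{R_{j-1}u_{j-1}}{u_k}\cdot\frac{2as\kappa_j}{u_j}\cdot\frac{2au_n}{u_j}\le\frac{u_n}{2u_k}.
\end{align*}
This proves \eqref{claim}. For $k=0$ it says that $\|\D H_n-\Phi_{0,n}/u_n\|\le1/2$. Hence $\|\D H_n\|\le2a$ and $|H_n(se_n)-H_n(0)|\ge s/2$.
\end{proof}

\begin{theorem}\label{chaos}
In the setting of Theorem \ref{main}, let $b\in C^2$ satisfy \eqref{int} and suppose that $\lambda_1>0$. Then almost surely $A(\omega)=\operatorname{supp}\mu_\omega$, and this set is an indecomposable continuum.
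\end{theorem}

\begin{proof}
By Theorems \ref{minimal} and \ref{main} it suffices to show that $M$ almost surely contains a non-degenerate continuum.

\emph{Step 1: Discs away from $M$ have preimages of small density near $X_{-n}$.}
For a rational disc $B$ put
\begin{align*}
m_n(B):=\sup_{0<r\le1}r^{-2}\operatorname{area}\big(\pi_n^{-1}(B)\cap B(X_{-n},r)\big).
\end{align*}
Recall that $X_{-n}$ is independent of $\F_{-n,0}$ and has the continuous positive density $p$. For $\eta,N>0$, the weak-type Hardy--Littlewood maximal inequality gives
\begin{align*}
\PP\big(m_n(B)>\eta,\ |X_{-n}|\le N\mid\F_{-n,0}\big)\le c_N\,\eta^{-1}\rho(\pi_n^{-1}(B))
\end{align*}
with a constant $c_N$. For every $\delta>0$ it follows that
\begin{align*}
\PP\big(m_n(B)>\eta,\ \rho(\pi_n^{-1}(B))\le\delta\big)\le\PP(|X_0|>N)+c_N\,\delta/\eta .
\end{align*}
On the event $\overline B\cap M=\emptyset$ we have $\rho(\pi_n^{-1}(B))\to0$. So $m_n(B)\to0$ in probability on this event. By a diagonal argument there is a deterministic subsequence along which, almost surely, $m_n(B)\to0$ for all rational discs $B$ with $\overline B\cap M=\emptyset$.

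\emph{Step 2: A continuum in $M$.}
By Fatou's lemma, $\liminf R_n<\infty$ almost surely along this subsequence. Fix a typical sample point and an $a$ such that $R_n\le a$ along a further subsequence. Since $H_n(0)=X_0$, Lemma \ref{distortion} and the Arzel\`a--Ascoli theorem allow us to assume that $H_n$ converges uniformly on $\{|w|\le s\}$ to a non-constant continuous map $H$.

Suppose that $H(w)\notin M$ for some $w$. Choose a rational disc $B\ni H(w)$ with $\overline B\cap M=\emptyset$. For large $n$, the map $H_n$ sends a fixed set of positive area into $B$. Taking $r=s/u_n$, we see that $m_n(B)$ does not tend to zero, contrary to Step 1. So the image of $H$ is a non-degenerate continuum in $M$.
\end{proof}

\begin{example}\label{hopf}
Consider the Hopf normal form
\begin{align*}
\dd Z_t=\big((\alpha+i\beta)Z_t-(a+i\gamma)|Z_t|^2Z_t\big)\,\dd t+\sigma\,\dd W_t
\end{align*}
with $\alpha,a,\sigma>0$ and $\beta,\gamma\in\R$. Without noise, its attractor is a closed disc. With noise, it generates an RDS with a random attractor, which is a point if the shear $|\gamma|$ is small \cite[Theorems A--C]{DELR18}. The stationary density is proportional to $\exp\big((2\alpha|z|^2-a|z|^4)/(2\sigma^2)\big)$, so \eqref{int} holds.

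By the main theorem of \cite{CE23} there is a constant $C_0$ such that $\lambda_1>0$ if $\gamma^2\sigma^2$ is fixed at a value larger than $2C_0\alpha^2a$ and $\sigma$ is small enough. For these parameters, Theorem \ref{chaos} shows that the set attractor and the minimal point attractor are one and the same indecomposable continuum. So both alternatives of Theorem \ref{main} occur.
\end{example}

\begin{example}
Theorem \ref{main} fails for degenerate noise. The attractor of $\dd X=(X-X^3)\,\dd t$, $\dd Y=-Y\,\dd t+\dd W$ is a horizontal segment of length two.

It also fails in $\R^4$ with non-degenerate noise. Take two independent copies of Example \ref{hopf} with $\lambda_1>0$. The attractor is a product $A_1\times A_2$ of non-degenerate continua. Write $A_1=U_1\cup U_2$ with proper closed subsets $U_i$, and fix $y\in A_2$. The sets $(U_i\times A_2)\cup(A_1\times\{y\})$, $i=1,2$, are proper subcontinua which cover $A_1\times A_2$. Adding independent Ornstein--Uhlenbeck coordinates gives a decomposable attractor in every dimension $d\ge4$.
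\end{example}

\begin{remark}
We do not know whether Theorem \ref{main} holds in $\R^3$, or whether it holds in the plane for every elliptic multiplicative noise. Our results also do not decide which alternative occurs when $\lambda_1\le0$. For $\lambda_1<0$, sufficient conditions for a one-point attractor are given in \cite{FGS17}.
\end{remark}

\end{document}
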